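\documentclass[aip,jcp,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ev}[1]{\langle#1\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}

\begin{document}

\title{Hartree-Fock is NP-complete for translationally invariant chains with short-range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hartree-Fock problem is known to stay NP-complete under translation symmetry, whether or not the trial state must share that symmetry. The known hard instances couple sites across the whole system, and it has been suggested that this is unavoidable. We show that both versions are NP-complete for spinless fermions on a ring with interactions of constant range. For symmetric trial states, the nearest-neighbor $t$-$V$ chain at half filling already suffices. The proofs rest on the NP-hardness of deciding whether a real number is a sum of distinct $L$th roots of unity, which we establish. These instances require the energy to polynomially many digits. We also locate the range needed at inverse-polynomial precision. On $M$ sites, range $M^\gamma$ suffices for every $\gamma>0$, while range $M^{o(1)}$ does not unless satisfiability has subexponential circuits.
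\end{abstract}

\maketitle

\section{Introduction}

Most electronic structure calculations start from a Hartree-Fock (HF) determinant. For lattice models of solids and polymers, one expects the search for this determinant to be helped by two features: translation symmetry and the short range of the couplings.

With neither feature present, the problem is NP-complete,\cite{SV,WLA} even for the Coulomb Hamiltonian in a fixed basis.\cite{OIWF} Whitfield and Zimbor\'as\cite{WZ} showed that symmetry alone does not help. They gave one family of invariant Hamiltonians that is hard when the determinant may break the symmetry, and another that is hard when it may not. Both have interactions spanning the entire system. The authors suggested that this is probably needed, because a local invariant Hamiltonian has so few parameters. To our knowledge, theirs are still the strongest hardness results for translationally invariant HF.

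Later work on local invariant systems has concerned exact ground states. There, hardness can be obtained by storing the instance in the size of an exponentially large lattice.\cite{GI} It can also be stored in the digits of a coupling,\cite{CPW,KPBC} an idea we borrow. Those constructions run a Turing machine on sites with many internal states. In the other direction, Liss, Mor and Shapira\cite{LMS} showed that local invariant models of polynomial size are not NP-hard at inverse-polynomial precision unless $\mathrm{P}=\mathrm{NP}$. See Ref.~\onlinecite{DCST} for recent work in that regime.

In this article we remove the non-locality from both results of Ref.~\onlinecite{WZ}. For spinless fermions on a ring of $M$ sites, we prove the following.

1) There is an absolute constant $R_0$ such that the broken symmetry HF problem is NP-complete for invariant Hamiltonians of range $R_0$. On the same instances, the symmetry-restricted problem is solvable in polynomial time.

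2) The symmetry-restricted HF problem is NP-complete for the half-filled nearest-neighbor chain
\begin{equation}
H=-t\sum_x(a_x^\dagger a_{x+1}+a_{x+1}^\dagger a_x)+V\sum_x n_xn_{x+1}
\label{eq:tV}
\end{equation}
with $V=-1$ and real $t$. For $V\ge0$ it is solvable in polynomial time.

3) Suppose the couplings are bounded and only inverse-polynomial precision is required. Then both problems are NP-complete at range $M^\gamma$ for every fixed $\gamma>0$. At range $M^{o(1)}$ neither is NP-hard, unless satisfiability has circuits of size $2^{n^{o(1)}}$.

Results 1) and 2) are hardness in the weak sense, as for the subset sum problem: the energies to be distinguished are exponentially close compared with the couplings. Result 3) shows that fine precision cannot be avoided at constant range. It also improves on Ref.~\onlinecite{WZ} at coarse precision, reducing the range from order $M$ to an essentially optimal value.

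\subsection{Hartree-Fock theory}

We consider $N$ fermions on the sites $\Z_M$, with $n_x=a_x^\dagger a_x$ and
\begin{equation}
H=\sum_{ij}h_{ij}a_i^\dagger a_j+\frac12\sum_{ijkl}h_{ijkl}a_i^\dagger a_j^\dagger a_ka_l .
\end{equation}
The energy $E_{HF}$ is the minimum of $\ev{H}$ over all $N$-particle Slater determinants. An instance consists of $M$ and $N$ in unary, together with the couplings and two thresholds $E_-<E_+$, whose real and imaginary parts are rationals written in binary. The task is to distinguish $E_{HF}\le E_-$ from $E_{HF}\ge E_+$. We call $E_+-E_-$ the \emph{gap}. Additive constants in $H$ are absorbed into the thresholds.

This problem is in NP. A certificate is a rational $M\times N$ matrix $C$ that approximates the optimal orbitals to polynomially many digits. By Wick's theorem, its energy is a quadratic polynomial in $P=C(C^\dagger C)^{-1}C^\dagger$.

\subsection{Translationally invariant fermionic systems}

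All our Hamiltonians are invariant under $a_x\to a_{x+1}$. We say that $H$ has \emph{range} $R$ if each term acts within $R+1$ consecutive sites.

The \emph{restricted} problem asks the same question about $E_{TI}$, the minimum over determinants that are invariant up to a phase. The one-particle shift has simple spectrum, so such a determinant fills a set $S\subset\Z_M$ of plane waves, with $|S|=N$. This problem is also in NP, with $S$ as the certificate. Putting $z_r=\sum_{k\in S}e^{2\pi ikr/M}$, we have for $r\neq0$
\begin{equation}
\ev{a_x^\dagger a_{x+r}}=\frac{z_r}{M},\qquad
\ev{n_xn_{x+r}}=\frac{N^2-|z_r|^2}{M^2}.
\label{eq:wick}
\end{equation}
In general, Wick's theorem gives
\begin{equation}
E(S)=\sum_{k\in S}h(k)+\frac12\sum_{k,k'\in S}U(k,k'),
\label{eq:ES}
\end{equation}
where $U$ is symmetric and $U(k,k)=0$. For range $R$, both $h$ and $U$ are trigonometric polynomials of degree at most $R$ in $2\pi k/M$. The term $\sum_xn_xn_{x+r}$ contributes
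\begin{equation}
\frac2M\left[1-\cos\frac{2\pi r(k-k')}{M}\right]
\label{eq:Ur}
\end{equation}
to $U(k,k')$.

\subsection{NP-hard sums of roots of unity}
\label{sec:roots}

A spin glass has too many couplings to fit in a local invariant Hamiltonian, so we use a hard problem specified by a single number. Let $\omega=e^{2\pi i/L}$, and write $z(S)=\sum_{k\in S}\omega^k$ for $S\subset\Z_L$.

\emph{From a Boolean formula one can compute, in polynomial time, an integer $L=6pq$, with $p,q\ge5$ distinct primes of polynomial size, and a real number $\tau\in\Z[\omega]$ with $|\tau|\le L/2$, such that:}

(Y) \emph{If the formula is satisfiable, then $z(S)=\tau$ for some $S$ with $|S|=L/2$.}

(N) \emph{Otherwise, $|z(S)-\tau|\ge\delta:=L^{-L}$ for every $S\subset\Z_L$.}

We prove this in Section~\ref{sec:gadget}. Recovering a binary vector from a few Fourier coefficients has been studied in signal processing,\cite{LM,LV} but we know of no earlier hardness proof for a single coefficient.

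\section{Short-range NP-complete instances with easy translationally invariant Slater determinants}

We first express the question of Section~\ref{sec:roots} as an optimization over product states of a ring of qubits. A pair potential will then make the fermions crystallize into a pattern that carries those qubits.

\subsection{A ring of qubits}

To each cell $y\in\Z_L$ attach five variables in $[-1,1]$: $s_y$, $m_y$, $\nu_y$, and the real and imaginary parts of $w_y$. Define
\begin{align}
Q=\sum_y\Big[&(1-s_y^2)+(1-m_y^2)\nonumber\\
&+\Big(\nu_{y+1}-\nu_y-\frac{m_y+1}{2}+\frac1L\Big)^2\nonumber\\
&+\Big|\omega w_{y+1}-w_y-\frac{s_y-\tau m_y}{L^2}\Big|^2\Big].
\label{eq:Q}
\end{align}
Here $s$ selects a subset, $m$ marks an origin, $\nu$ counts the marks, and $w$ accumulates the sum of roots. All four terms are nonnegative.

In case (Y), take $s_y=1$ on $S$, $m_0=1$, and all other $s_y,m_y$ equal to $-1$. For $1\le y\le L$ put $\nu_y=1-y/L$ and
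\[
w_y=\omega^{-y}L^{-2}\sum_{x=0}^{y-1}\omega^x(s_x-\tau m_x).
\]
Then $|w_y|\le1$. Since $\sum_x\omega^x=0$, we have $w_L=2(z(S)-\tau)/L^2=0$, so the recursion closes around the ring. Hence $Q=0$.

In case (N), suppose that $Q=\epsilon^2$ with $0\le\epsilon<\delta/L^3$. Each $s_y$ and $m_y$ lies within $\epsilon$ of a sign $\bar s_y$ or $\bar m_y$. The expressions squared in the second and third lines of \Eq{eq:Q} have modulus at most $\epsilon$.

Summing those of the second line shows that the number of cells with $\bar m_y=1$ is within $3L\epsilon/2<1$ of one. There is therefore exactly one such cell, $y_0$. Multiplying those of the third line by $\omega^y$ and summing gives
\[
\Big|\sum_y\omega^y(s_y-\tau m_y)\Big|\le L^3\epsilon .
\]
Replacing $s,m$ by $\bar s,\bar m$ changes the left side by at most $L^3\epsilon$. For $S=\{y:\bar s_y=1\}$ we obtain $|z(S)-\tau\omega^{y_0}|\le L^3\epsilon<\delta$. The shifted set $S-y_0$ then contradicts (N). Hence
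\begin{equation}
Q\ge\Delta:=\delta^2/L^6\quad\text{in case (N).}
\end{equation}

Next, give each real variable $v$ two qubits, with Pauli operators $X,Y$ and $X',Y'$. Expand $Q$ into monomials. In linear monomials and in products of distinct variables, replace $v$ by $(X+X')/2$. Replace each square $\lambda v^2$ by
\begin{equation}
\lambda XX'+|\lambda|(1-XX'-YY').
\label{eq:square}
\end{equation}
Call the resulting operator $K$.

In a product state, let the Bloch components be $x,y$ and $x',y'$, and set $v=(x+x')/2$. Then
\[
xx'=v^2-\frac{(x-x')^2}{4},\quad 1-xx'-yy'\ge\frac{(x-x')^2}{2}.
\]
So \Eq{eq:square} has expectation at least $\lambda v^2$. Equality holds when both Bloch vectors are $(v,\sqrt{1-v^2},0)$. The minimum of $K$ over product states is thus exactly $\min Q$. Round the coefficients of $K$ to rationals, identically in every cell, changing $K$ by at most $\Delta/8$ in norm. The minimum is now at most $\Delta/8$ in case (Y) and at least $7\Delta/8$ in case (N).

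Number the qubits by $j\in\Z_N$, with $N=10L$ and ten consecutive qubits per cell. The operator $K$ is invariant under $j\to j+10$. Apart from a constant, its terms are $X_j$, $X_jX_k$ and $Y_jY_k$, with $0<|j-k|<20$. The $YY$ terms stay inside a cell.

\subsection{Gadgets enforcing a unit cell}
\label{sec:crystal}

A two-body term cannot consult a third particle to learn where it sits in a cell. We therefore let the distance between two particles identify them, in the manner of a Sidon set.

Take \emph{labels} $a\in\{0,\dots,19\}$, with \emph{layer} $\lfloor a/2\rfloor\in\Z_{10}$ and \emph{offset} $o_a=4^a$. Let $B=4^{22}$, so that $o_a\le B/64$. By uniqueness of base-4 expansions, a sum of two or three offsets determines its summands. In particular, $o_b-o_a$ determines $a$ and $b$ when $a\ne b$, and
\begin{equation}
o_b+o_{b'}-o_a-o_{a'}=o_e-o_d\ \Rightarrow\ \{a,a'\}\cap\{b,b'\}\neq\emptyset .
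\label{eq:sidon}
\end{equation}

Let $M=NB$. \emph{Pair} $j$ consists of the two sites $jB+o_a$ with $a$ in layer $j \bmod 10$. A configuration is \emph{legal} if it has one particle in each pair and no others.

Call a distance \emph{allowed} if it equals $kB+o_b-o_a$, where $k\in\{1,2,3\}$ and the layer of $b$ is that of $a$ plus $k$. All other distances $1\le r\le7B/2$ are \emph{forbidden}. Put
\begin{equation}
W=\sum_x\sum_{r\ \text{forbidden}}n_xn_{x+r}.
\end{equation}
Legal configurations have $W=0$. We need two converse statements.

(a) \emph{Every $N$-particle configuration with $W=0$ is the image of a legal one under a translation or reflection of the ring.}

(b) \emph{If moving one particle of a legal configuration leaves $W=0$, then that particle moved within its pair.}

To prove (a), consider the $N$ spacings between consecutive particles. Each is either \emph{long}, exceeding $3B/2$, or equals $B+o_b-o_a$ for unique labels with $b$ one layer above $a$. In the second case we call it \emph{short} and write $a\to b$.

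Two consecutive short spacings $a\to b$ and $a'\to b'$ add up to a distance near $2B$, which must be allowed. By \Eq{eq:sidon}, either $b=a'$ or $b'=a$. Call the junction \emph{forward} in the first case and \emph{backward} in the second. Comparing layers shows that it cannot be both.

If three consecutive short spacings had junctions of different types, they would have one of the forms
\[
(a'\to a,\ a\to b,\ a''\to a),\quad(b\to b',\ a\to b,\ b\to b'').
\]
Their sum would differ from $3B$ by $o_a+o_b-o_{a'}-o_{a''}$ or by $o_{b'}+o_{b''}-o_a-o_b$. The primed labels lie in other layers than $a$ and $b$, so \Eq{eq:sidon} shows that this distance is forbidden.

All junctions in a run of short spacings therefore have the same type, and the offsets telescope. A run of $n$ short spacings has length more than $nB-B/64$. Each long spacing exceeds $B$ by more than $B/2$. If there were any long spacings, they would be at least as numerous as the maximal runs, and the total length would exceed $NB=M$. So all spacings are short.

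After a reflection if necessary, all junctions are forward. The particles then sit at $x_*+jB+o_{a_j}$, with $a_j$ in layer $j \bmod 10$. This proves (a).

For (b), note that moving one particle destroys at most three spacings, so two consecutive ones survive. Their junction is forward, and they fix the label of a particle that has not moved. Thus $x_*$ is a multiple of $10B$ and the new configuration is legal. This proves (b).

We now use the orbital-pair encoding of Ref.~\onlinecite{SV}. If pair $j$ has sites $x$ and $x'$, let
\[
X_j=a_x^\dagger a_{x'}+a_{x'}^\dagger a_x,\qquad Y_j=-ia_x^\dagger a_{x'}+ia_{x'}^\dagger a_x .
\]
These act as Pauli matrices on the span of the legal configurations, whose projector we call $\Pi$. Every product state of these qubits is a Slater determinant.

From each class of terms of $K$ under $j\to j+10$, choose one representative $O$. Let $\tilde O$ be the sum of the \emph{distinct} operators obtained from $O$ by translations and reflections of $\Z_M$. Let $\tilde K$ be the sum of the $\tilde O$ with their coefficients in $K$, plus the constant of $K$. This two-body Hamiltonian is invariant under translations and reflections, and has range at most $R_0:=20B$. We claim that
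\begin{equation}
\Pi\tilde K\Pi=\Pi K\Pi .
\label{eq:compress}
\end{equation}

An image of $O$ changes the occupation of every site in its support. It can connect legal configurations only if that support is a union of pairs. Sites in one pair are closer than $B/64$, and sites in different pairs are farther apart than $B/2$. So the symmetry must map each pair of $O$ onto a pair. A pair in layer $l$ has length $3\cdot16^l$, so the layer is preserved.

A translation with this property is a multiple of $10B$. A reflection $x\to\rho-x$ with this property has $\rho\equiv5\cdot16^l \pmod B$, so all pairs of $O$ lie in one layer. Then $O$ is $X_j$ or $X_jX_{j+10}$, and its image is again a translate of $O$ by a multiple of $10B$. The surviving images are thus exactly the terms in the class of $O$, each counted once. This proves \Eq{eq:compress}.

\subsection{Broken symmetry Slater determinants}

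Let $\kappa=O(M)$ be a positive integer bounding $\|\tilde K\|$ on Fock space. Our Hamiltonian is
\begin{equation}
H=\Lambda W+\tilde K,\qquad\Lambda=32\,\kappa^3\,16^M/\Delta^2 .
\label{eq:Hloc}
\end{equation}
It has range $R_0$, and its couplings have polynomially many digits. In case (Y), the best product state gives $E_{HF}\le\Delta/8$.

In case (N), let $\Psi$ be any determinant with $\ev{H}\le1$. Then $\ev{W}\le\eta:=2\kappa/\Lambda<2^{-M}$. Since $W$ has nonnegative integer eigenvalues, the configurations with $W\ne0$ have total weight at most $\eta$.

Let $D$ be a configuration whose amplitude $\psi_D$ has the largest modulus. Then $|\psi_D|^2\ge2^{-M}$, so $W$ vanishes on $D$. By (a) and the symmetry of $H$, we may assume that $D$ is legal. In the Thouless form,\cite{Th}
\begin{equation}
\Psi=\psi_D\prod_{x\in D}\Big(a_x^\dagger+\sum_{x'\notin D}T_{x'x}a_{x'}^\dagger\Big)\ket{vac}.
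\end{equation}
The configuration obtained by moving $x$ to $x'$ has amplitude $\pm\psi_DT_{x'x}$. Hence $|T_{x'x}|\le1$ when $x'$ is the partner of $x$. By (b), the squared moduli of the other entries of column $x$ sum to at most $2^M\eta<1$.

Delete those other entries, one column at a time. Each factor has operator norm at most $2$, so the state changes by at most $N2^{N-1}2^{M/2}\sqrt\eta$ in total. Normalizing at most doubles the error. We obtain a product state $\Phi$ of the qubits with
\[
\|\Psi-\Phi\|\le4^M\sqrt\eta=\frac{\Delta}{4\kappa}.
\]
Using $W\ge0$ and \Eq{eq:compress},
\begin{equation}
\ev{H}_\Psi\ge\ev{\tilde K}_\Psi\ge\ev{K}_\Phi-\frac\Delta2\ge\frac{3\Delta}{8}.
\end{equation}
The thresholds $\Delta/8$ and $3\Delta/8$ therefore separate the two cases, and the broken symmetry problem is NP-complete at range $R_0$.

The large range and the low filling $1/B$ are the price of having one orbital per site. With twenty orbitals per site, each cell can be a single site holding ten pairs. Take $\tilde K=K$, let $M$ count orbitals, and let $W$ be the sum over pairs of $(n_x+n_{x'}-1)^2$. Statements (a) and (b) are then immediate, and the same argument gives NP-completeness for nearest-neighbor couplings at half filling.

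\subsection{Translationally invariant Slater determinants}
\label{sec:arcs}

\emph{If $H$ has fixed range $R$ and $U(k,k')>0$ for all $k\ne k'$, then the restricted problem is solvable in polynomial time.}

To see this, we adapt the ``no unfilled shells'' argument of Bach, Lieb, Loss and Solovej.\cite{BLLS} Let $S$ minimize \Eq{eq:ES}, and put $f(k)=h(k)+\sum_{k'\in S}U(k,k')$. Moving a particle from $k\in S$ to $k'\notin S$ changes the energy by $f(k')-f(k)-U(k,k')$, which must be nonnegative. Hence $f(k')>f(k)$, and $S=\{k:f(k)<\mu\}$ for some $\mu$ strictly between the occupied and empty values.

A nonzero trigonometric polynomial of degree at most $R$ has at most $2R$ zeros. So $S$ is a union of at most $R$ arcs. There are $O(M^{2R})$ such sets, and we can try them all.

For \Eq{eq:Hloc}, the distance $1$ is forbidden. By \Eq{eq:Ur}, the term $\Lambda W$ contributes at least $16\Lambda/M^3$ to $U(k,k')$ when $k\neq k'$. Since
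\[
U(k,k')=E(\{k,k'\})-E(\{k\})-E(\{k'\})+E(\emptyset),
\]
the contribution of $\tilde K$ has modulus at most $4\kappa$. Thus $U(k,k')>0$, and the restricted problem is easy on these instances. This completes result 1).

\section{Mapping satisfiability to the nearest-neighbor chain}

Attractive interactions escape the argument of Section~\ref{sec:arcs}. We now prove the statement of Section~\ref{sec:roots} and apply it to \Eq{eq:tV}.

\subsection{Gadgets enforcing a real target and half filling}
\label{sec:gadget}

\emph{Sixth roots of unity.} Let $\zeta=e^{2\pi i/3}$. Identify $\Z[\zeta]$ with the integer triples of sum zero through
\[
y_1+y_2\zeta+y_3\zeta^2\ \leftrightarrow\ (y_3-y_2,\ y_1-y_3,\ y_2-y_1).
\]
Let $\|\cdot\|$ denote the largest modulus of a coordinate of the triple. It equals $\max y-\min y$. It is unchanged by complex conjugation and is at least the complex modulus. Sums of distinct sixth roots of unity correspond to $y\in\{-1,0,1\}^3$, so they are exactly the elements of norm at most $2$.

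Write $e_1,e_2,e_3$ for the unit vectors, $d[a]$ for coordinate $a$ of $d$, and $g_a=3e_a-(1,1,1)$. For a triple $d$ of sum zero,
\begin{equation}
\|{\pm g_a}+d\|\le2\ \Rightarrow\ \pm d[a]\le0,
\label{eq:half}
\end{equation}
and the converse holds when $\|d\|\le1$.

\emph{A system of inequalities.} Satisfiability remains NP-complete when each clause has at most three distinct variables and each variable occurs in at most three clauses.\cite{Tovey} By K\"onig's theorem,\cite{Konig} the edges of a bipartite graph of maximum degree three can be properly three-colored in polynomial time. Apply this to the clause-variable graph. Occurrences of literals then have different colors whenever they share a clause or a variable.

We build a matrix $c_{ij}\in\Z[\zeta]$ such that the system
\begin{equation}
\|c_{ij}+u_i-v_j\|\le2\quad\text{for all }i,j
\label{eq:csp}
\end{equation}
has a solution in $\Z[\zeta]$ exactly when the formula is satisfiable. Only differences matter, so we may instead take all $u_i,v_j$ to be integer triples of sum one.

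There is one row for each clause and one extra row $*$. By a common shift we may assume $u_*=e_1$. There are two kinds of columns, and all entries not listed are zero.

(i) Suppose the literal of color $a$ in clause $i$ is the negation of the literal of color $b$ in clause $i'$. Then $a\ne b$; let $b'$ be the third color. Add a column $j$ with
\[
c_{ij}=g_a,\quad c_{i'j}=g_b,\quad c_{*j}=g_{b'}+e_a-e_1 .
\]
By \Eq{eq:half}, a solution has $u_i[a]\le v_j[a]$, $u_{i'}[b]\le v_j[b]$ and $v_j[b']\ge0$. Hence $u_i[a]+u_{i'}[b]\le1$.

(ii) Suppose clause $i$ has no literal of color $a$. Pick $b\ne a$ and add a column $j$ with
\[
c_{ij}=g_a,\quad c_{*j}=-g_a+e_b-e_1 .
\]
A solution has $u_i[a]\le v_j[a]\le0$.

In any solution, each $u_i$ has a positive coordinate, because its coordinates sum to one. By (ii), this coordinate names a literal of clause $i$. By (i), no two named literals contradict each other. So the formula is satisfiable.

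Conversely, given a satisfying assignment, let $u_i=e_a$, where $a$ is the color of a true literal in clause $i$. For a column of type (i), take $v_j=e_b$ if $u_{i'}=e_b$, and $v_j=e_a$ otherwise. For type (ii), take $v_j=e_b$. The coordinate inequalities above all hold, and a difference of unit vectors has norm at most one. The converse of \Eq{eq:half} then gives \Eq{eq:csp}. After subtracting $e_1$ from every vector, this solution lies in $\Z[\zeta]$ and has $\|u_i\|,\|v_j\|\le1$.

\emph{The target.} Choose distinct primes $p,q\ge5$ of polynomial size, exceeding twice the number of rows and of columns, respectively. Number the rows $1,2,\dots$ in $\Z_p$ and the columns $1,2,\dots$ in $\Z_q$. Extend the matrix to $\Z_p\times\Z_q$ by $c_{-i,-j}=\overline{c_{ij}}$, with zeros elsewhere. With $\xi_p=e^{2\pi i/p}$ and $\xi_q=e^{2\pi i/q}$, set
\begin{equation}
\tau=\sum_{i,j}c_{ij}\,\xi_p^i\xi_q^j .
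\end{equation}
This number is real. Since $\|c_{ij}\|\le3$, all its Galois conjugates have modulus at most $3pq=L/2$.

Each $L$th root of unity is uniquely a sixth root times some $\xi_p^i\xi_q^j$. The numbers $z(S)$ are therefore exactly the sums $\sum y_{ij}\xi_p^i\xi_q^j$ with all $\|y_{ij}\|\le2$.

We also need a special case of the classical description of vanishing sums of roots of unity.\cite{LL} The products $\xi_p^i\xi_q^j$ with $i,j\ne0$ form a basis of $\mathbb Q(\omega)$ over $\mathbb Q(\zeta)$, since they span it and the degree is $(p-1)(q-1)$. In this basis, $\sum d_{ij}\xi_p^i\xi_q^j$ has coefficients $d_{ij}-d_{i0}-d_{0j}+d_{00}$. For $d_{ij}\in\Z[\zeta]$, the sum thus vanishes exactly when $d_{ij}=u_i-v_j$ for some $u_i,v_j\in\Z[\zeta]$.

Taking $d_{ij}=y_{ij}-c_{ij}$, we see that $\tau=z(S)$ for some $S$ if and only if \Eq{eq:csp} is solvable for the extended matrix.

If the formula is unsatisfiable, then $z(S)-\tau$ is a nonzero algebraic integer for every $S$. A sum of distinct $L$th roots has modulus at most $L/2$, because the complementary sum is its negative. So all conjugates of $z(S)-\tau$ have modulus at most $L$. There are fewer than $L$ of them, and their product is a nonzero integer. This gives (N).

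If the formula is satisfiable, extend the solution above by $u_{-i}=\overline{u_i}$, $v_{-j}=\overline{v_j}$, and zeros elsewhere. Wherever $c_{ij}=0$, \Eq{eq:csp} follows from $\|u_i\|,\|v_j\|\le1$. On the mirrored block it follows by conjugation. The numbers $y_{ij}=c_{ij}+u_i-v_j$ satisfy $y_{-i,-j}=\overline{y_{ij}}$ and $y_{00}=0$.

For one index in each pair $\pm(i,j)\ne(0,0)$, choose a set $A$ of sixth roots with sum $y_{ij}$. For the opposite index, use the complement of $-\overline A$. It has sum $\overline{y_{ij}}$ and size $6-|A|$. At $(0,0)$, use $\{1,\zeta,\zeta^2\}$. Altogether we have chosen $3pq=L/2$ roots with sum $\tau$, which gives (Y).

\subsection{NP-completeness}

Take \Eq{eq:tV} with $M=L$, $N=M/2$ and $V=-1$. By \Eq{eq:wick},
\begin{equation}
E(S)=\frac{|z(S)-Mt|^2}{M}-Mt^2-\frac M4 .
\label{eq:dist}
\end{equation}
The exchange energy has completed the square. Minimizing $E(S)$ means finding the half-filled sum of roots of unity nearest to $Mt$.

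Choose a rational $t$ with $|Mt-\tau|\le\delta/4$. It has $O(M\log M)$ digits and can be computed in polynomial time. The minimum of the first term of \Eq{eq:dist} is at most $\delta^2/(16M)$ in case (Y), and at least $9\delta^2/(16M)$ in case (N). Hence the restricted problem for the attractive chain is NP-complete.

For $V>0$, \Eq{eq:Ur} shows that Section~\ref{sec:arcs} applies. For $V=0$, one fills the $N$ lowest plane waves. This completes result 2).

\subsection{Precision considerations}

We now require all couplings to have modulus at most one, and ask what remains hard when the gap is at least inverse polynomial.

\emph{Range $M^\gamma$ suffices.} Fix $0<\gamma<1$. As in Ref.~\onlinecite{OIWF}, we reduce from the independent set problem. Let $G$ be a graph on the vertices $1,\dots,n$, with independence number $\alpha$. Put $\ell=16n^4$, and let $M>2\ell$ be a multiple of $2n$ of polynomial size with $M^\gamma\ge\ell$. With $\theta_j=\pi j/n$, define the wave packets
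\[
b_{j,x}^\dagger=\ell^{-1/2}\sum_{r=0}^{\ell-1}e^{i\theta_jr}a_{x+r}^\dagger,\qquad N_{j,x}=b_{j,x}^\dagger b_{j,x}.
\]
For fixed $x$, these $n$ modes are orthonormal. Let $H=\sum_xH_x$, where
\begin{equation}
H_x=-\sum_{j=1}^nN_{j,x}+\sum_{\{j,j'\}\in G}N_{j,x}N_{j',x}.
\end{equation}
The projectors in $H_x$ commute. A set of $m$ vertices spanning $e$ edges contains an independent set of size at least $m-e$. Hence $H_x\ge-\alpha$ as an operator.

Divide the Brillouin zone into $2n$ equal half-open arcs centered at $\theta_1,\dots,\theta_{2n}$. Fill the arcs of a maximum independent set, together with $n-\alpha$ of the arcs $n+1,\dots,2n$. This is an invariant determinant at half filling.

A plane wave outside arc $j$ has angular distance $d\ge\pi/(2n)$ from $\theta_j$. Its squared overlap with packet $j$ is at most
\[
\frac{1}{M\ell\sin^2(d/2)}\le\frac{4n^2}{M\ell}=\frac{1}{4n^2M}.
\]
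So $\ev{N_{j,x}}$ is within $1/(4n^2)$ of $1$ for the chosen vertices, and within $1/(4n^2)$ of $0$ for the others. Each edge has an endpoint $j$ that was not chosen, and its term has expectation at most $\ev{N_{j,x}}$. There are at most $n^2$ terms, so
\begin{equation}
-M\alpha\le E_{HF}\le E_{TI}\le-M\Big(\alpha-\frac14\Big).
\end{equation}

For both problems, the cases $\alpha\ge k$ and $\alpha\le k-1$ are separated by $3M/4$. The couplings have modulus at most $n$. Round them so that $H$ changes by at most $M/8$ in norm, and divide by $2n$. The gap is then at least $M/(4n)\ge M^{1-\gamma}$, and the range is less than $M^\gamma$. Both problems are thus NP-complete on this one family.

\emph{Range $M^{o(1)}$ does not suffice.} Here the parameter count suggested in Ref.~\onlinecite{WZ} applies, by a rounding argument like that of Ref.~\onlinecite{LMS}. An invariant Hamiltonian of range $R$ has $O(R^3)$ independent couplings and norm $O(MR^3)$. Suppose the gap is at least $M^{-c}$ for a fixed $c$. Rounding the couplings and thresholds to $O(\log M)$ digits, we can preserve the answer. That answer then depends on only $O(R^3\log M)$ bits.

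A polynomial-time reduction from formulas of length $n$ has $M\le n^{O(1)}$. If $R=M^{o(1)}$, a table of all the answers has size $2^{n^{o(1)}}$. Combining the table with the reduction gives circuits of that size for satisfiability. This completes result 3).

\emph{An approximation scheme.} For the restricted problem there is also an explicit algorithm. By Wick's theorem, $E(S)/M$ is a quadratic polynomial in $N/M$, the $z_r/M$ with $1\le r\le R$, and their conjugates. It has $O(R^3)$ terms with bounded coefficients.

Given $0<\epsilon\le1$, round each $e^{2\pi ikr/M}$ to a square grid whose mesh is a small constant times $\epsilon/(R^3M)$. This changes every $E(S)$ by at most $\epsilon$. Process the momenta $k$ in order, and record which particle numbers and rounded vectors $(z_1,\dots,z_R)$ can be reached. There are $(M/\epsilon)^{O(R)}$ possible records, so $E_{TI}$ is found to within $\epsilon$ in that many steps. In particular, the chain of \Eq{eq:tV} is easy at inverse-polynomial precision.

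\section{Conclusion}

Translation symmetry, a single orbital per site, one spatial dimension and constant range do not together make the Hartree-Fock problem tractable. When the symmetry is enforced, one hopping amplitude and a nearest-neighbor attraction can encode any problem in NP. Locality helps only when the required precision is limited, and then the boundary of NP-hardness lies between range $M^{o(1)}$ and range $M^{\Omega(1)}$.

Our constant $R_0$ is very large, and we have not tried to reduce it. It remains open whether the broken symmetry problem is hard for the $t$-$V$ chain itself. It also remains open whether that problem has a polynomial-time approximation scheme, with running time polynomial in $1/\epsilon$, at every constant range.

\end{document}
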